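\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,sectsty,times}
\usepackage[a4paper,hmargin=0.85in,vmargin=0.95in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\qedsymb}{\hfill{\rule{2mm}{2mm}}}
\newenvironment{proofof}[1]{\begin{trivlist} \item[\hspace{\labelsep}{\bf \noindent Proof of #1.\/}] }{\qedsymb\end{trivlist}}
\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\bopt}{\mathrm{opt}}
\newcommand{\head}[1]{\smallskip \noindent {\bf #1}}

\sectionfont{\large} \subsectionfont{\normalsize}
\allowdisplaybreaks

\begin{document}

\begin{titlepage}
\title{An Efficient Polynomial-Time Approximation Scheme for \\
Throughput Maximization with Speed Augmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study non-preemptive throughput maximization, a basic model of real-time scheduling. Each of $n$ jobs comes with a processing time and a time window, and it counts only if one of $m$ identical machines runs it without interruption inside that window. How many jobs can be completed?

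A long line of work has brought the polynomial-time approximation ratio for this problem down from $2$ to $12/11+\eps$. Im, Li, Moseley and Torng (SODA~2015) showed that a $1-\eps$ fraction of the optimum is attainable when the machines are allowed to run at speed $1+\eps$, but their algorithm takes quasi-polynomial time. To our knowledge, no polynomial-time algorithm with this guarantee has been found since, even for a single machine.

We give such an algorithm for any number of machines. It is deterministic, and the exponent of its running time does not depend on $\eps$. Our approach builds on an idea that Gamzu and Segev developed for the airplane refueling problem: separate the jobs by scale, solve an assignment problem for each scale, and let a small stretch of time absorb the resulting overflow, which forms a geometric series. The main difficulty is that jobs with windows cannot simply be pushed aside. We overcome it by making each long job responsible for the few short jobs whose windows it covers, and by showing that almost all other conflicts can be moved into the time saved by the faster machines.
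\end{abstract}

\thispagestyle{empty}
\end{titlepage}

% INTRO %%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction} \label{sec:intro}

We study \textit{non-preemptive throughput maximization}, one of the standard problems of scheduling theory. Suppose that a ground station owns a few antennas and receives many transmission requests. Each request takes a known amount of time, can be served only while its satellite is in view, and cannot be paused once it has begun. The station is unable to serve all requests, and wishes to serve as many as possible. Finding the best plan is NP-hard. If the antennas were made slightly faster, could we efficiently find a plan that is almost as good as the best plan for the old ones?

\head{Problem definition.} An instance $\mathcal I$ consists of $m$ identical machines and $n$ jobs. Job $j$ has a processing time $p_j \geq 1$, a release time $r_j$, and a deadline $d_j \geq r_j + p_j$. These are integers given in binary, and $|\mathcal I|$ denotes the input size. We call $W_j = [r_j,d_j)$ the \textit{window} of $j$. A \textit{schedule at speed $s$} selects a subset of the jobs, and gives each selected job $j$ a machine and a half-open interval of length at least $p_j/s$ inside $W_j$, so that intervals on the same machine are disjoint. Its \textit{throughput} is the number of selected jobs. We write $\opt$ for the maximum throughput at speed $1$. Following the speed augmentation paradigm~\cite{KP00}, our goal is a schedule at speed $1+\eps$ whose throughput is at least $(1-\eps) \cdot \opt$.

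\head{Problem status.} The problem is strongly NP-hard already on one machine~\cite{GJ79}. At unit speed, Spieksma~\cite{Spieksma99} gave a $2$-approximation, which was improved to $e/(e-1)+\eps$ by Chuzhoy, Ostrovsky and Rabani~\cite{COR06}, and to $1.551+\eps$ by Im, Li and Moseley~\cite{ILM20}. During the past year, the ratio dropped to $4/3+\eps$~\cite{AGTW26}, then to $17/13+\eps$~\cite{TX26}, and most recently to $12/11+\eps$~\cite{CKK26}.

Polynomial-time approximation schemes are known when the number of machines is large in terms of $\eps$~\cite{ILM20}, and when both the number of machines and the number of distinct processing times are fixed~\cite{HRS24}. For general instances, Im, Li, Moseley and Torng~\cite{ILMT15} attained a $1-\eps$ fraction of the optimum at speed $1+\eps$, by means of a dynamic program that runs in quasi-polynomial time. Recent accounts of the problem~\cite{AGTW26,TX26} still list this as the known result under speed augmentation. To our knowledge, whether the same guarantee is possible in polynomial time has remained open, even for $m=1$.

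\subsection{Our results} \label{subsec:results}

{\bf An efficient approximation scheme.} Our main contribution is to answer this question in the affirmative, with no restriction on the number of machines, the processing times, or the time horizon. The ideas involved are outlined in Section~\ref{sec:techniques}, and the algorithm is given in Section~\ref{sec:scheme}.

\begin{theorem} \label{thm:main}
There is a deterministic algorithm that, given an instance $\mathcal I$ and $\eps \in (0,1)$, computes a schedule at speed $1+\eps$ with throughput at least $(1-\eps) \cdot \opt$. Its running time is $f(\eps) \cdot |\mathcal I|^{O(1)}$, for a computable function $f$.
\end{theorem}

The function $f$ cannot be polynomial in $1/\eps$ unless $\mathrm{P} = \mathrm{NP}$.\footnote{Take $m=1$ and $\eps < 1/\sum_j p_j$. If $\opt = n$, the algorithm schedules all jobs. Conversely, if it schedules all jobs, then running them in the same order at unit speed, each as early as possible, exceeds every deadline by less than $1$, and hence meets it, by integrality. We would thus decide whether $\opt = n$, which is strongly NP-hard~\cite{GJ79}.} We note that the quasi-polynomial algorithm of~\cite{ILMT15} also handles jobs with weights. Ours does not, and a polynomial-time scheme for the weighted problem remains open.

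\head{A fast algorithm for many machines.} The difficult instances are those with few machines. When there are many, a randomized approximation scheme that needs no extra speed is already known~\cite{ILM20}. However, to keep Theorem~\ref{thm:main} deterministic and its exponent fixed, we use the following elementary substitute, proved in Section~\ref{sec:many}.

\begin{theorem} \label{thm:many}
Suppose that $1/\eps \geq 2$ is an integer and that $m > 1/\eps^3$. Then a schedule at speed $1/(1-\eps)$ with throughput at least $(1-3\eps) \cdot \opt$ can be computed deterministically, in time polynomial in $|\mathcal I|$ and $1/\eps$.
\end{theorem}

The proofs of the lemmas in Section~\ref{sec:scheme} appear in Appendix~\ref{app:proofs}.

\subsection{Related work} \label{subsec:related}

For weighted jobs, constant-factor approximations were obtained by Bar-Noy, Guha, Naor and Schieber~\cite{BGNS01}, by Berman and DasGupta~\cite{BD00}, and by Bar-Noy et al.~\cite{BBFNS01}. Bansal et al.~\cite{BCKPSS07} gave polynomial-time algorithms for several non-preemptive objectives using large constant speed. We refer the reader to~\cite{AGTW26,TX26} for a broader review.

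The plan of our algorithm comes from the approximation scheme of Gamzu and Segev~\cite{GS15} for airplane refueling. This is a single-machine sequencing problem without release times or deadlines, whose objective is to maximize a weighted sum of inverse completion times. We explain in Section~\ref{sec:techniques} what we take from their work. The deletion step that they use, and we reuse, is a form of the shifting technique~\cite{HM85}.

Several other ingredients have clear precedents. Using a greedy solution to partition the timeline is due to Chuzhoy et al.~\cite{COR06}. Choosing anonymous slots first, and matching jobs to them afterwards, is central to the work of Armbruster, Grandoni, Tinguely and Wiese~\cite{AGTW26}. Hyatt-Denesik, Rahgoshay and Salavatipour~\cite{HRS24} handle a fixed number of processing times through a randomly shifted hierarchy, in which the two ends of each window are cut off. Section~\ref{subsec:solve} follows their outline, although we cannot invoke their theorem, since our subproblems carry side constraints. Aligning start times to a grid, and keeping only approximate counts in the states of a dynamic program, appear in~\cite{ILMT15}. Finally, the rounding in Section~\ref{sec:many} is in the style of C\u{a}linescu et al.~\cite{CCKR11} and of~\cite{ILM20}.

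% OVERVIEW %%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Technical Overview} \label{sec:techniques}

{\bf The starting point.} Gamzu and Segev~\cite{GS15} cut the timeline into buckets and group the jobs into size classes. This turns sequencing into an assignment problem, in which one has to decide how many jobs of each class go to each bucket. Two of their observations guide our work:
\begin{enumerate}
\item After deleting an $\eps$-fraction of the size scales, the remaining jobs form widely separated bands, and each band can be solved as an instance of its own.

\item It is enough to find a slightly infeasible solution. The overflow caused by smaller scales is dominated by a geometric series, so a $(1+\eps)$-stretch of the timeline absorbs it.
\end{enumerate}
In their setting, the stretch is paid for by a smooth objective function, and the solutions of the bands are concatenated. In our setting, the stretch will be paid for by speed.

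\head{Dealing with windows.} With windows, concatenation is impossible, and the bands are not independent. A unit job whose short window lies in the middle of a huge job keeps the latter off its machine, and a little extra speed does not change this. We proceed as follows:
\begin{enumerate}
\item {\bf Passengers.} Call a short job a \textit{passenger} of a long one when its whole window is covered by the execution of the long job. An exchange argument shows that some optimal schedule runs every passenger, and consequently, that almost all of its jobs have only constantly many passengers. We therefore require each band to leave room for all of its passengers. This requirement depends only on the input, and not on how the other bands are solved, which restores independence.

\item {\bf Solving one band.} A single band gives an assignment problem with constantly many size classes, in which the requirement above becomes a local constraint on each bucket. We measure windows on a scale derived from a greedy solution, and trim their ends. Hall's theorem shows that little is lost, after which a dynamic program over a binary tree applies.

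\item {\bf Merging.} We place the solutions of all bands on top of each other. A short job that collides with a long one is either a passenger, for which there is room, or has a window that contains an endpoint of the long job. In the second case, we move it to that endpoint, where speed has freed some time. Jobs from $t$ bands below receive a zone whose length decays geometrically in $t$. As a result, both the total time needed and the total number of jobs lost are small, however many bands there are.
\end{enumerate}

% MANY MACHINES %%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Fast Algorithm for Many Machines} \label{sec:many}

In this section, $m > 1/\eps^3$. We dedicate one machine to the jobs with very long windows, and schedule the others on the remaining $m' = m-1 \geq 1/\eps^3$ machines by rounding a linear program.

\head{Step 1: Loose jobs.} Job $j$ is \textit{loose} if $d_j - r_j \geq (2n+1) p_j$, and \textit{tight} otherwise. We place the loose jobs on one machine, in non-decreasing order of processing time. When $j$ is considered, its possible start times form an interval of length at least $2np_j$. Each of the fewer than $n$ jobs placed so far rules out an open interval of length at most $2p_j$. Thus, every loose job finds a place.

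\head{Step 2: Tight jobs.} The \textit{slots} of a tight job $j$ are the intervals of length $(1-\eps)p_j$ inside $W_j$ that start at $r_j + i \eps p_j$, for some integer $i$. There are $O(n/\eps)$ of them, and every interval of length $p_j$ inside $W_j$ contains one. We solve the linear program that maximizes $\sum_{j,I} x_{jI}$ over $x \geq 0$, subject to
$$
\sum_{I} x_{jI} \leq 1 \quad \text{for every tight job } j \ , \qquad
\sum_{j} \sum_{I \ni s} x_{jI} \leq m' \quad \text{for every left endpoint } s \text{ of a slot} \ .
$$
Let $\mathrm{LP}$ denote its optimum value. By taking the $m'$ machines of an optimal schedule that run the most tight jobs, we see that $\mathrm{LP}$ is at least $1 - 1/m \geq 1-\eps$ times the number of tight jobs in that schedule.

\begin{proofof}{Theorem~\ref{thm:many}}
Independently, each tight job $j$ draws at most one slot, picking $I$ with probability $(1-\eps)x_{jI}$. Let $X_{jI}$ be the indicator of this event, and let $Y_{jI}$ be the number of other jobs whose drawn slot contains the left endpoint of $I$. We keep a drawn slot when $Y_{jI} < m'$. Among the kept slots that contain any given time, the one that starts last has its left endpoint in all the others, so there are at most $m'$ of them. Since interval graphs are perfect, the kept slots fit on $m'$ machines.

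The variable $Y_{jI}$ is independent of $X_{jI}$, and is a sum of independent indicators. Its mean $\mu_{jI}$ is at most $(1-\eps)m'$, and its variance is at most $m'$. Therefore, the number of kept slots is at least
$$
\Phi = \sum_{j,I} X_{jI} \cdot \left( 1 - \frac{(Y_{jI} - \mu_{jI})^2}{(\eps m')^2} \right) \ , \qquad \text{where} \quad
\mathbb{E}[\Phi] \geq (1-\eps) \left( 1 - \frac{1}{\eps^2 m'} \right) \mathrm{LP} \geq (1-\eps)^2 \cdot \mathrm{LP} \ .
$$
As $\Phi$ is a polynomial of degree $3$ in the indicators, the method of conditional expectations finds an outcome with $\Phi \geq \mathbb{E}[\Phi]$ in polynomial time. Together with the loose jobs, we schedule at least $(1-\eps)^3 \cdot \opt$ jobs.
\end{proofof}

% MAIN SCHEME %%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An Efficient Polynomial-Time Approximation Scheme} \label{sec:scheme}

We now assume that $1/\eps \geq 15$ is an integer and that $m \leq 1/\eps^3$. The word \textit{constant} will mean bounded by a computable function of $\eps$. We use the constants
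$$
\delta = \frac{\eps^2}{m} \ , \qquad \Gamma = \frac{16 m^2}{\eps^3} \ , \qquad R = \Gamma^{1/\eps - 1} \ , \qquad K = \frac{m}{\eps} \ .
$$

\head{Outline.} Section~\ref{subsec:reduction} splits the jobs into bands and defines an assignment instance for each band. Section~\ref{subsec:solve} solves such an instance near-optimally. Section~\ref{subsec:merge} combines the solutions into a single schedule.

\subsection{Reduction to assignment instances} \label{subsec:reduction}

{\bf Bands.} For a parameter $\rho \in \{0, \ldots, 1/\eps - 1\}$, we delete every job $j$ with $\lfloor \log_\Gamma p_j \rfloor \equiv \rho \pmod{1/\eps}$. Deleted jobs play no further role. For an integer $b$, let $P_b = \Gamma^{\rho + 1 + b/\eps}$, and let \textit{band $b$} consist of the jobs with $p_j \in [P_b, R P_b)$. Each remaining job belongs to exactly one band. Since $P_{b+1} = \Gamma R P_b$, we have
\begin{equation} \label{eq:gap}
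R P_{b-t} \leq \Gamma^{-t} P_b \qquad \text{for every } t \geq 1 \ .
\end{equation}

\head{Tiles and slots.} Consider a non-empty band $b$. Its \textit{grid} consists of the integer multiples of $u = \eps P_b$. For each job $j$ of this band, let $q_j = (\lfloor p_j / u \rfloor - 1) \cdot u$. Every interval of length $p_j$ contains an interval of length $q_j$ whose endpoints are on the grid, and
\begin{equation} \label{eq:q}
q_j \geq (1-2\eps) p_j \geq P_b / 2 \ .
\end{equation}
The lengths $q_j$ take at most $Q = R/\eps$ values, which we call \textit{size classes}.

Given an \textit{offset} $o \in \{0, \ldots, R/\eps^2 - 1\}$, we cut the timeline into half-open \textit{tiles} of length $R P_b / \eps = (R/\eps^2) \cdot u$, one of which starts at $o \cdot u$. These are our buckets. A \textit{slot} is a half-open interval inside a tile whose endpoints are on the grid and whose length is one of the size classes. Each tile has at most $R^2/\eps^3$ slots.

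\head{Passengers and configurations.} A \textit{passenger} of a slot $I$ is a job $k$ from a band lower than $b$ with $W_k \subseteq I$. A \textit{configuration} of a tile is a multiset of its slots that satisfies two conditions:
\begin{enumerate}
\item Each of these slots has at most $K$ passengers.

\item There is a \textit{witness}: a placement on the $m$ machines, without overlaps, of the slots and of all their passengers. Each slot occupies its own interval, and each passenger $k$ occupies one interval of length $p_k$ inside $W_k$.
\end{enumerate}
Removing slots from a configuration leaves a configuration. By~\eqref{eq:q}, a configuration has at most $C = 2mR/\eps$ slots, and therefore at most $CK$ passengers. To test whether a multiset is a configuration, we try all ways of distributing these objects among the machines and ordering them, starting each passenger as early as possible. Hence, the configurations of a tile can be listed, with witnesses, in time $f(\eps) \cdot |\mathcal I|^{O(1)}$.

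\head{The assignment instance.} A \textit{solution} for band $b$ picks a configuration for each tile, and assigns some jobs of the band to distinct members of these configurations. Job $j$ may be assigned only to a slot of length $q_j$ inside $W_j$. The value of a solution is the number of assigned jobs, and $\bopt_b$ denotes the maximum value. Passengers do not count toward this value.

\begin{lemma} \label{lem:reduction}
There is a choice of $\rho$, and of an offset for each band, for which $\sum_b \bopt_b \geq (1-3\eps) \cdot \opt$.
\end{lemma}

The number of tiles may be exponential, but few of them are needed. Call a tile \textit{blank} if it contains no release time and no deadline. Slots in blank tiles have no passengers, and a window that meets a sequence of consecutive blank tiles contains all of them. The tiles of such a sequence are therefore interchangeable. Since a solution uses at most $n$ tiles, we keep only the first $n$ tiles of each maximal blank sequence, and none before the first release time or after the last deadline. This leaves $O(n^2)$ tiles and does not change $\bopt_b$.

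\subsection{Solving an assignment instance} \label{subsec:solve}

We fix a band and an offset, and write $\bopt$ for $\bopt_b$. In this subsection, all jobs belong to the fixed band. We show how to compute a solution of value at least $(1-3\eps) \cdot \bopt$.

\head{Marking tiles.} Initially, no tile is marked and $G = \emptyset$. We repeatedly look for a job $j \notin G$ and a slot $I \subseteq W_j$ of length $q_j$, such that $I$ lies in an unmarked tile and $\{I\}$ is a configuration. When such a pair exists, we add $j$ to $G$ and mark the tiles that contain $I$, $r_j$ and $d_j$. The chosen slots lie in distinct tiles, so $|G| \leq \bopt$. Once the process stops, the following property holds:
\begin{equation} \label{eq:marked}
\text{in every solution, each job that is assigned to an unmarked tile belongs to } G \ .
\end{equation}
In particular, $\bopt = 0$ when $G$ is empty, so we assume that it is not.

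\head{Pieces.} We arrange the tiles, in order of time, into a sequence of \textit{pieces}. Each marked tile is a piece, and so is each maximal sequence of consecutive unmarked tiles, which we call a \textit{run}. In addition, for each $j \in G$ we insert two \textit{dummy} pieces that contain no tiles. One joins the dummies that immediately follow the tile of $r_j$, and the other joins those that immediately precede the tile of $d_j$. The number of pieces is
$$
M \leq 3|G| + (3|G|+1) + 2|G| \leq 9 \cdot \bopt \ .
$$

Let $\kappa$ be the smallest power of two that is at least $2 + 18 Q (C+1)/\eps$, and let $N$ be the smallest power of two that is at least $2 \kappa M$. Given a \textit{shift} $\sigma \in \{0, \ldots, N-1\}$, we put the $i$-th piece at \textit{position} $\sigma + i$. The other positions in $\{0, \ldots, 2N-1\}$ remain empty. A \textit{dyadic interval} is a set of positions of the form $\{a 2^e, \ldots, (a+1)2^e - 1\}$.

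For a job $j$, let $\alpha_j$ and $\beta_j$ be the positions of the pieces that contain $r_j$ and $d_j$. We call $[\alpha_j, \beta_j]$ the \textit{range} of $j$. Every slot inside $W_j$ lies in this range, and every piece strictly between $\alpha_j$ and $\beta_j$ lies inside $W_j$. Let $\ell_j$ be the power of two that satisfies $\ell_j \leq \beta_j - \alpha_j + 1 < 2\ell_j$.

\head{Trimming.} If some dyadic interval of length $2 \kappa \ell_j$ contains the range of $j$, we call it the \textit{home} of $j$. Jobs without a home are discarded. Each remaining job $j$ \textit{accepts} certain slots of length $q_j$, according to the following rule:
\begin{itemize}
\item When $\ell_j < \kappa$, job $j$ is \textit{narrow}. It accepts those slots that lie both in a marked tile and in $W_j$, and those that lie in a run strictly between $\alpha_j$ and $\beta_j$.

\item When $\ell_j \geq \kappa$, job $j$ is \textit{wide}. Let $g_j = \ell_j / \kappa$, and define the \textit{trimmed range} of $j$ as the union of all dyadic intervals of length $g_j$ that lie strictly between $\alpha_j$ and $\beta_j$. The job accepts those slots that lie in its trimmed range.
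\end{itemize}
In both cases, the accepted slots lie inside $W_j$ and within the home of $j$. A solution is \textit{restricted} if every assigned job has a home and accepts its slot.

\begin{lemma} \label{lem:trim}
For some shift $\sigma$, there is a restricted solution of value at least $(1-2\eps) \cdot \bopt$.
\end{lemma}

\head{The tree and its types.} The dyadic intervals form a complete binary tree. We extend each leaf that holds a run into a balanced binary tree whose leaves are the tiles of that run. The resulting tree has $O(N + n^2)$ nodes and height $h = O(\log N + \log n)$. Each leaf is a single tile, a dummy, or an empty position, and no leaf is a home.

We partition the slots below each node $v$ into non-empty \textit{types}:
\begin{itemize}
\item If $v$ is a dyadic interval of length $|v| \geq \kappa^2$, two slots have the same type when they are of the same size class and lie in the same dyadic interval of length $|v|/\kappa^2$.

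\item For any other node, each slot of a marked tile is a type by itself, and two slots in runs have the same type when they are of the same size class and lie in the same run.
\end{itemize}

\begin{lemma} \label{lem:types}
Every node $v$ has at most $\kappa^2 R^2/\eps^3$ types, and each type of a child of $v$ is contained in a type of $v$. A job whose home is a proper ancestor of $v$ accepts either all slots of a given type of $v$, or none of them.
\end{lemma}

\head{The dynamic program.} Let $\gamma = \eps/(h+1)$, and let $\Lambda$ consist of $0$ and of all integers of the form $\lceil (1+\gamma)^i \rceil \leq n$, for $i \geq 0$. A \textit{state} is a pair $(v,c)$, where $v$ is a node and $c$ gives each type $\varphi$ of $v$ a number $c_\varphi \in \Lambda$. This number represents spare slots that the subtree of $v$ promises to jobs whose homes are higher up. We define the values $F(v,c)$ from the leaves upward:
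\begin{itemize}
\item If $v$ is a tile, then $F(v,c) = 0$ when some configuration has at least $c_\varphi$ slots of every type $\varphi$, and $F(v,c) = -\infty$ otherwise. Dummies and empty positions have no types, and their only state has value $0$.

\item If $v$ has children $v'$ and $v''$, then
$$
F(v,c) = \max_{c', c''} \left\{ F(v',c') + F(v'',c'') + \mu(v,c,c',c'') \right\} \ .
$$
Here, $c'$ and $c''$ are viewed as supplies of the children's types. The term $\mu(v,c,c',c'')$ is the maximum number of jobs with home $v$ that can each take one unit of a type they accept, so that at least $c_\varphi$ units remain within every type $\varphi$ of $v$. It is $-\infty$ if this condition fails even when no job is assigned.
\end{itemize}
By Lemma~\ref{lem:types}, the term $\mu$ is the value of a maximum flow. Each job sends one unit to a child type that it accepts. Each child type forwards at most its supply to the type $\varphi$ of $v$ that contains it, and $\varphi$ absorbs at most its total supply minus $c_\varphi$.

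\begin{lemma} \label{lem:dp}
The dynamic program yields a solution of value $F(\mathrm{root}, 0)$. This value is at least $1-\eps$ times the value of any restricted solution.
\end{lemma}

\head{Running time.} Since $M \leq 9n$, we have $N \leq 36 \kappa n$, and therefore $|\Lambda| = O(\gamma^{-1} \log n)$ is at most a constant times $(1+\ln n)^2$. The number of types is constant, so the number of triples $(c,c',c'')$ at a node is at most a constant times $(1+\ln n)^a$, for some constant integer $a$. Moreover, $(1+\ln n)^a \leq a! \cdot e n$. We can thus run the dynamic program for all $N$ shifts in time $f(\eps) \cdot |\mathcal I|^{O(1)}$. By Lemmas~\ref{lem:trim} and~\ref{lem:dp}, the best solution found has value at least $(1-3\eps) \cdot \bopt$.

\subsection{Merging the bands} \label{subsec:merge}

Suppose that we have a solution for every band. Let $A$ be the set of all assigned jobs, and let $I_j = [s_j, s_j + q_j)$ be the slot of $j \in A$. The tiles of a band are disjoint, so the witnesses of its configurations combine into a single placement without overlaps, which we denote by $T_b$ for band $b$. In $T_b$, each job $j \in A$ of band $b$ has a machine for its slot, and each passenger of that slot has a machine and an interval inside its window. Slots of different bands may overlap arbitrarily.

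\head{Cores and zones.} Given $\theta \in [0,1]$, the \textit{core} of $j \in A$ is the interval $[a_j, e_j) \subseteq I_j$, where
$$
a_j = s_j + \theta \eps q_j \qquad \text{and} \qquad e_j = a_j + (1-\eps) q_j \ .
$$
For each $t \geq 1$, this core has a \textit{left $t$-zone} and a \textit{right $t$-zone},
$$
\left[ a_j + \tfrac12 \delta^t q_j, \; a_j + \delta^t q_j \right) \qquad \text{and} \qquad \left[ e_j - \delta^t q_j, \; e_j - \tfrac12 \delta^t q_j \right) \ .
$$
These zones are reserved for jobs from $t$ bands below $j$. They are pairwise disjoint, and they avoid the \textit{middle} $[a_j + \delta q_j, \, e_j - \delta q_j)$ of the core, where $j$ itself will run.

\head{Removing jobs.} We say that $k \in A$ is \textit{$t$-below} $j \in A$ when the band of $k$ is that of $j$ minus $t$, and $I_k \cap I_j \neq \emptyset$. Two kinds of jobs are removed:
\begin{enumerate}
\item Job $j$ is \textit{overloaded} if, for some $t \geq 1$, the jobs $k$ that are $t$-below $j$ have $\sum_k q_k > \frac12 \delta^t q_j$.

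\item Job $k$ is \textit{unlucky} if, for some $t \geq 1$, it is $t$-below a job $j$ such that $d_k \in (a_j, \, a_j + \delta^t q_j)$ or $r_k \in (e_j - \delta^t q_j, \, e_j)$.
\end{enumerate}

\begin{lemma} \label{lem:removed}
In polynomial time, one can find a value of $\theta$ for which at most $9 \eps |A|$ jobs are overloaded or unlucky.
\end{lemma}

\head{The final schedule.} We go over the remaining jobs of $A$, from the highest band to the lowest. If the slot of the current job $k$ meets no core of an anchor from a higher band, then $k$ becomes an \textit{anchor}. It runs in the middle of its own core, on the machine given to its slot by the placement of its band.

Otherwise, we pick an anchor $j$ from a higher band whose core meets $I_k$. Let $b$ be the band of $j$, and let $b-t$ be that of $k$. There are three cases:
\begin{enumerate}
\item If $W_k \subseteq [a_j, e_j)$, then $k$ is a passenger of $I_j$, and it runs as prescribed by $T_b$.

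\item If $r_k < a_j$, then $k$ runs for $q_k$ time units in the left $t$-zone of $j$, on the machine of $j$.

\item Otherwise $d_k > e_j$, and $k$ runs for $q_k$ time units in the right $t$-zone of $j$, on the machine of $j$.
\end{enumerate}
Jobs that are sent to the same zone run there one after the other.

\begin{lemma} \label{lem:feasible}
This procedure schedules all jobs of $A$ that are neither overloaded nor unlucky, at speed $1/(1-4\eps)$.
\end{lemma}

\begin{proofof}{Theorem~\ref{thm:main}}
Let $\eps_0$ be the requested accuracy, and set $\eps = 1/\lceil 15/\eps_0 \rceil$. If $m > 1/\eps^3$, we apply Theorem~\ref{thm:many}. Otherwise, we try all values of $\rho$. For each of the at most $n$ non-empty bands, we run the algorithm of Section~\ref{subsec:solve} with every offset and keep the best solution. We then merge these solutions as above, and return the best schedule over all $\rho$. The running time is $f(\eps) \cdot |\mathcal I|^{O(1)}$.

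For the value of $\rho$ given by Lemma~\ref{lem:reduction}, we have $|A| \geq (1-3\eps)^2 \cdot \opt$. By Lemmas~\ref{lem:removed} and~\ref{lem:feasible}, the throughput is at least
$$
(1-9\eps)(1-3\eps)^2 \cdot \opt \geq (1 - 15\eps) \cdot \opt \geq (1-\eps_0) \cdot \opt \ ,
$$
and the speed is $1/(1-4\eps) \leq 1 + \eps_0$.
\end{proofof}

% REFERENCES %%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
% APPENDIX %%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix

\section{Additional Proofs} \label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:reduction}}

Each job is deleted for exactly one of the $1/\eps$ values of $\rho$. We can therefore fix $\rho$ so that the remaining jobs admit a unit-speed schedule of throughput at least $(1-\eps) \cdot \opt$. Among the unit-speed schedules of the remaining jobs that have maximum throughput, let $S$ be one of minimum total processing time. Let $J_j$ be the interval of $j$ in $S$, which we take to have length exactly $p_j$.

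Suppose that $j \in S$, and that $k$ is a job from a lower band with $W_k \subseteq J_j$. Then $k \in S$. Otherwise, we could replace $j$ by $k$, which keeps the throughput and decreases the total processing time. Call $j \in S$ \textit{crowded} if there are more than $K$ such jobs $k$. The window of any job is contained in at most $m$ of the intervals $J_j$, one per machine. Hence, the number of crowded jobs is at most $m|S|/K = \eps |S|$.

Now fix a band $b$. For each of its jobs $j \in S$ that is not crowded, choose an interval $I_j \subseteq J_j$ of length $q_j$ with endpoints on the grid. Under a uniformly random offset, a tile boundary falls in the interior of $I_j$ with probability at most $q_j / (R P_b/\eps) \leq \eps$. Thus, for some offset, at least a $1-\eps$ fraction of these intervals are slots.

We claim that the slots obtained in any one tile form a configuration. Each passenger of $I_j$ has its window inside $J_j$. Therefore, $I_j$ has at most $K$ passengers, and all of them belong to $S$. We get a witness by putting each slot on the machine of its job, and running each passenger as in $S$. There are no overlaps, because passengers come from lower bands and are thus distinct from the jobs that own the slots. Assigning each job to its own slot now gives a solution for band $b$. Summing over all bands,
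$$
\sum_b \bopt_b \geq (1-\eps)^2 |S| \geq (1-\eps)^3 \cdot \opt \geq (1-3\eps) \cdot \opt \ .
$$

\subsection{Proof of Lemma~\ref{lem:trim}}

Fix a solution of value $\bopt$. We keep its configurations and change only the assignment. The slot that a job receives in this solution is called its \textit{own} slot, and different copies of a slot are treated as distinct.

\head{Jobs without a home.} The length $2 \kappa \ell_j$ is a power of two that is at most $N$, and so it divides $N$. Under a uniformly random shift, job $j$ therefore has no home with probability $(\beta_j - \alpha_j)/(2 \kappa \ell_j) < 1/\kappa \leq \eps$. We fix a shift for which at most $\eps \cdot \bopt$ assigned jobs have no home, and discard these jobs.

\head{Narrow jobs.} Every narrow job accepts its own slot. This is immediate when the slot is in a marked tile. When it is in a run, the job belongs to $G$ by~\eqref{eq:marked}. The pieces at $\alpha_j$ and $\beta_j$ are then marked tiles, so the run lies strictly between them.

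\head{Wide jobs.} Fix a size class, and let $L$ be the set of assigned wide jobs of this class that have not been discarded. Consider the bipartite graph between $L$ and the own slots of $L$, in which each job is adjacent to the slots it accepts. By the deficiency form of Hall's theorem, a maximum matching leaves $\max_{X \subseteq L} (|X| - |\mathcal N(X)|)$ jobs unmatched, where $\mathcal N(X)$ is the neighborhood of $X$.

Fix $X \subseteq L$, and let $U$ be the union of the trimmed ranges of its jobs. Every own slot of $L$ that lies in $U$ belongs to $\mathcal N(X)$. Hence, $|X| - |\mathcal N(X)|$ is at most the number of jobs in $X$ whose own slot lies outside $U$. We call these jobs \textit{stray}.

Split $U$ into maximal intervals of positions. Let $[y,z]$ be one of them, and set $x = \lfloor (z-y+1)/(\kappa-2) \rfloor$. Consider a stray job $j$ whose trimmed range lies in $[y,z]$. Trimming removes at most $g_j$ positions from each end of the range, so the trimmed range has at least $\ell_j - 2g_j = (\kappa-2) g_j$ positions. It follows that $g_j \leq x$, and in turn, that $\alpha_j \geq y - x$ and $\beta_j \leq z + x$. The own slot of $j$ thus lies in $[y-x, y-1]$ or in $[z+1, z+x]$.

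We count the stray jobs of the first kind. The marked tiles in $[y-x, y-1]$ hold at most $Cx$ slots of the solution. Suppose instead that the own slot of $j$ lies in a run in $[y-x, y-1]$. Then $j \in G$ by~\eqref{eq:marked}. The dummy inserted for $r_j$ comes after position $\alpha_j$ and before this run, so it also lies in $[y-x, y-1]$. Different jobs have different dummies, so there are at most $x$ such jobs. In total, at most $(C+1)x$ stray jobs are of the first kind. The same bound holds for the second kind, using the dummies inserted for deadlines.

The maximal intervals of $U$ are disjoint and have total length at most $M$. Consequently, the matching leaves at most $2(C+1)M/(\kappa-2)$ jobs of $L$ unmatched. Summing over the size classes, the number of wide jobs that we lose is at most
$$
\frac{2Q(C+1)M}{\kappa-2} \leq \frac{18 Q (C+1)}{\kappa - 2} \cdot \bopt \leq \eps \cdot \bopt \ .
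$$
The matchings of the different size classes use disjoint sets of slots, and none of them uses the own slot of a narrow job. Together with the narrow jobs, they form a restricted solution of value at least $(1-2\eps) \cdot \bopt$.

\subsection{Proof of Lemma~\ref{lem:types}}

A dyadic interval of length at least $\kappa^2$ has at most $\kappa^2 Q$ types. Any other node meets fewer than $\kappa^2$ pieces, and each piece contributes at most $\max\{Q, R^2/\eps^3\} = R^2/\eps^3$ types. This proves the bound on the number of types.

Next, consider a child of $v$. If both nodes follow the first rule in the definition of types, the child uses dyadic intervals of half the length. If both follow the second rule, the claim is immediate. If only $v$ follows the first rule, each type of the child lies in one piece and one size class, and is therefore contained in a type of $v$.

Finally, let $j$ be a job whose home is a proper ancestor of $v$. Suppose that $v$ is a dyadic interval with $|v| \geq \kappa^2$. Then $2 \kappa \ell_j \geq 2|v|$, so $\ell_j \geq \kappa$ and $g_j \geq |v|/\kappa^2$. Job $j$ is thus wide, and its trimmed range is a union of dyadic intervals of length $|v|/\kappa^2$, as required. For any other node, a type is either a single slot or a set of slots with a common run and size class. Whether a job accepts a slot in a run depends only on these two attributes.

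\subsection{Proof of Lemma~\ref{lem:dp}}

For the first claim, we show by induction that every finite value $F(v,c)$ is realized in the following sense. There are configurations for the tiles below $v$, and an assignment of $F(v,c)$ jobs with homes in the subtree of $v$ to slots they accept, such that at least $c_\varphi$ slots of each type $\varphi$ remain unassigned. This is clear for leaves. At an internal node, the realizations of the two children involve disjoint sets of jobs and tiles. We give each job with home $v$ a spare slot of the child type to which an integral maximum flow sends it. By Lemma~\ref{lem:types}, the job accepts this slot, and by the definition of $\mu$, enough slots remain. At the root, we obtain a solution of value $F(\mathrm{root},0)$.

For the second claim, fix a restricted solution of value $V$. We visit the nodes from the leaves upward, and discard some jobs along the way. At node $v$, for each type $\varphi$, consider the surviving jobs whose slot has type $\varphi$ and whose home is a proper ancestor of $v$. We discard as few of them as possible so that their number belongs to $\Lambda$, and denote this number by $c^v_\varphi$. Every integer $i \in [1,n]$ is at most $1+\gamma$ times the largest element of $\Lambda$ that does not exceed it, so we discard at most a $\gamma$-fraction of these jobs. The slot of a job lies below at most $h+1$ nodes. Hence, at most $\gamma (h+1) V = \eps V$ jobs are discarded in total.

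A job can be discarded only at a node that lies above its slot and strictly below its home. So, once the children of $v$ have been visited, no job with its home in the subtree of $v$ is discarded anymore. Let $V_v$ be the number of such jobs that survive. We claim that $F(v,c^v) \geq V_v$.

At a leaf, $V_v = 0$, and the configuration of the fixed solution, if the leaf is a tile, shows that $F(v,c^v) = 0$. At a node $v$ with children $v'$ and $v''$, the vectors $c^{v'}$ and $c^{v''}$ count exactly those jobs that survive until $v$ is visited, have their slots below $v$, and have their homes at $v$ or above. Let each surviving job with home $v$ take one unit of the child type that contains its slot. What remains within a type $\varphi$ of $v$ is the number of jobs with higher homes, which is at least $c^v_\varphi$. Thus, $\mu(v,c^v,c^{v'},c^{v''}) \geq V_v - V_{v'} - V_{v''}$, and the claim follows by induction. At the root, $c^v = 0$ and $V_v \geq (1-\eps)V$.

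\subsection{Proof of Lemma~\ref{lem:removed}}

Suppose that $k$ is $t$-below $j$, and that $j$ is in band $b$. By~\eqref{eq:gap} and~\eqref{eq:q},
\begin{equation} \label{eq:ratio}
q_k < R P_{b-t} \leq \Gamma^{-t} P_b \leq 2 \Gamma^{-t} q_j \ .
\end{equation}
In particular, $I_k$ is shorter than every slot of band $b$, and so it meets at most two such slots on each machine of $T_b$. Hence, for every $t$, each job is $t$-below at most $2m$ jobs.

If $j$ is overloaded because of the index $t$, then by~\eqref{eq:ratio}, more than $(\delta \Gamma)^t / 4$ jobs are $t$-below it. There are at most $2m|A|$ pairs in which one job is $t$-below the other. Since $\delta \Gamma = 16m/\eps$, the number of overloaded jobs is at most
$$
\sum_{t \geq 1} \frac{8m|A|}{(\delta\Gamma)^t} \leq \frac{16m|A|}{\delta \Gamma} = \eps |A| \ .
$$

Now draw $\theta$ uniformly from $[0,1]$. Each of the points $a_j$ and $e_j$ is then uniform on an interval of length $\eps q_j$. If $k$ is $t$-below $j$, each of the two events that make $k$ unlucky because of $j$ has probability at most $\delta^t/\eps$. Therefore, $k$ is unlucky with probability at most
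$$
\sum_{t \geq 1} 2m \cdot \frac{2\delta^t}{\eps} \leq \frac{8m\delta}{\eps} = 8\eps \ .
$$
Each of these $O(n^2)$ events holds on an open interval of values of $\theta$. The number of unlucky jobs is thus minimized at $0$, at $1$, or at an endpoint of one of these intervals. Trying all of these values, we find $\theta$ with at most $8\eps|A|$ unlucky jobs.

\subsection{Proof of Lemma~\ref{lem:feasible}}

{\bf Windows and lengths.} An anchor $j$ runs inside $I_j \subseteq W_j$. Since $2\delta \leq \eps$, the middle of its core has length at least
$$
(1-2\eps) q_j \geq (1-2\eps)^2 p_j \geq (1-4\eps) p_j \ .
$$
A job $k$ that falls under case~1 runs for $p_k$ time units inside its window, by the definition of a witness.

In cases~2 and~3, job $k$ is $t$-below its anchor $j$, and it runs for $q_k \geq (1-2\eps)p_k$ time units. Since $I_k \subseteq W_k$ meets the core of $j$, we have $d_k > a_j$ and $r_k < e_j$. In case~2, the fact that $k$ is not unlucky then gives $d_k \geq a_j + \delta^t q_j$. Together with $r_k < a_j$, this shows that $W_k$ contains the left $t$-zone of $j$. In case~3, we similarly get $r_k \leq e_j - \delta^t q_j$ and $d_k > e_j$, so $W_k$ contains the right $t$-zone. Finally, $j$ is not overloaded, so the jobs sent to either of its $t$-zones have total length at most $\frac12 \delta^t q_j$, which is the length of that zone.

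\head{Overlaps.} Associate each anchor with itself, and every other job with the anchor picked for it. Each job runs inside the core of its associated anchor. The cores of anchors from different bands are disjoint in time, because the slot of the lower anchor avoids the core of the higher one. It therefore suffices to compare jobs that are associated with anchors of the same band $b$.

Those that fall under case~1 occupy their own places in $T_b$. All others occupy pairwise disjoint parts of their anchor's slot, on the machine that $T_b$ reserves for this slot. Since $T_b$ has no overlaps, neither does our schedule.

\end{document}
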